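\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\rank}{\mathrm{Rank}}
\newcommand{\bF}{\bar F}

\title{Which queue to join in heavy traffic\\ under general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson arrivals must be assigned at once to one of $n$ first-come
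first-served queues, without knowledge of their service times. Whitt
showed in 1986 that neither the shortest queue nor the shortest
expected delay need be the best choice. We solve this control problem
asymptotically at load $1-\beta n^{-\alpha}$, $\frac12<\alpha\le1$,
for a class of service laws that includes all phase-type and lognormal
distributions. Joining a shortest queue, with ties broken by an explicit
ranking based on a {\em single observation} per server, the elapsed
service time, is asymptotically optimal in stochastic order among all
history-dependent policies. For $\alpha<1$ it suffices to observe
$n^{\alpha+\eps}$ servers, and the optimal mean wait is asymptotic to
$(\frac12ES^2+m_*)\,n^{\alpha-1}/\beta$, where $S$ is the unit mean
service time and $m_*=\inf_aE[S-a\,|\,S>a]$.

\medskip
\noindent{\em Keywords:} load balancing; asymptotic optimality;
nondegenerate slowdown; super-Halfin--Whitt regime; mean residual life

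\noindent{\em MSC2020:} Primary: 60K25. Secondary: 68M20, 90B22, 93E20.
\end{abstract}

\section{Introduction}

When jobs are assigned to parallel queues on arrival and cannot be moved
later, some servers stand idle while jobs wait at others. The basic
control problem is to make the assignments, without knowing the service
times, so as to minimize delay. Joining the shortest queue (JSQ) is
optimal for exponential service times \cite{win} and for service times
with nondecreasing hazard rate \cite{web}. Whitt \cite{whi} showed that
it is not optimal in general. He also showed that, when elapsed service
times are known, it need not be optimal to join the queue with the least
expected delay. To our knowledge, neither an optimal rule nor the optimal
delay has since been found for general service laws, even asymptotically
in a many-server heavy traffic regime. This paper determines both when
there are $n$ servers and the load is $1-\beta n^{-\alpha}$, with
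$\frac12<\alpha\le1$.

These regimes are well understood for exponential service. The limit of
JSQ in the Halfin--Whitt case $\alpha=\frac12$ was found in \cite{eg}.
Gupta and Walton \cite{gw} treated the nondegenerate slowdown regime
$\alpha=1$ of \cite{ata} and computed the cost of immediate assignment
relative to a central queue. Zhao, Banerjee and Mukherjee \cite{zbm}
showed that for $\frac12<\alpha<1$ immediate assignment doubles the mean
wait. Recently You \cite{you} obtained the stationary limits, in both
regimes, for a class of policies that give priority to idle servers, and
compared them in likelihood ratio order. All of these works assume
exponential service, for which the optimal policy is known in advance.
For other service laws, there are results on vanishing delay at lighter
loads \cite{fs,lgy}, and Hellemans and Van Houdt \cite{hvh} showed by a
numerical study of mean field models that elapsed service times can
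reduce waiting considerably. A different problem, with known job sizes
and a fixed number of servers, is solved in heavy traffic in \cite{xgs}.

Our starting point is an idea of Atar and Shwartz \cite{as}, who studied
a central queue feeding exponential servers of unknown rates. There only
about $\sqrt n$ servers are idle at a time. The router therefore needs
to identify only slightly more than $\sqrt n$ slow servers, and the
extreme values among single samples from a small subset are enough for
this. We transfer the idea from idle servers to waiting jobs. Here only
about $n^\alpha$ jobs wait at a time, so the dispatcher needs to identify
only that many servers behind which it is good to wait. The servers are
identical, but the elapsed service time of each is a single, censored,
sample that tells them apart. For $\alpha<1$ the dispatcher can confine
itself to the most favorable values of this sample. The limit then
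involves the infimum $m_*$ of the mean residual life, much as the limit
in \cite{as} involves the infimum of the service rates. For $\alpha=1$ a
positive fraction of the servers must hold waiting jobs, and $m_*$ is
replaced by a concave curve built from the service law.

The resulting policy joins a shortest queue and breaks ties by a ranking
of the servers. Theorem \ref{th1} gives the limiting law of the number of
waiting jobs under this policy. Theorem \ref{th2} shows that no policy
does better, in stochastic order, even if it uses the entire history and
sometimes passes over short queues or idle servers. Thus the advantage of
joining a longer queue disappears in the limit, while the way ties are
broken has a first order effect (Remark \ref{rem1}). The factor two of
\cite{zbm} turns out to be the worst case, attained only by the
exponential law. When the hazard rate tends to infinity and $\alpha<1$,
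immediate assignment costs nothing to first order.

The upper bound rests on an estimate of the number of idle servers
(Lemma \ref{lidle}) and on the fact that almost all well ranked servers
hold a waiting job (Lemma \ref{lrank}, the counterpart of Lemma 3.2 of
\cite{as}). The lower bound combines an optimal stopping argument with an
inequality between idleness and the rate at which waiting jobs enter
service (Lemma \ref{llow}). We use the convolution representation of
many-server queues from \cite{kp,reed}, and test functions in the manner
of \cite{es,bdm}. The final comparison of densities is of the same kind as
the one in \cite{you}. We do not treat $\alpha=\frac12$, nor service laws
with polynomial tails or bounded support.

Section \ref{sec2} contains the model, the policy and the statements.
Section \ref{sec3} is devoted to the proofs.

\section{Model and main results}\label{sec2}

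Let $S$ be a positive random variable with mean one, distribution
function $F$, density $f$ and tail $\bF=1-F>0$. For $a\ge0$ set
\[
h(a)=\frac{f(a)}{\bF(a)},\qquad G(a)=\int_a^\infty\bF(x)\,dx,\qquad
m(a)=\frac{G(a)}{\bF(a)}=E[S-a\,|\,S>a],
\]
and let $m_*=\inf_am(a)$ and $\theta=\frac12ES^2$. We assume that the
hazard rate $h$ is continuously differentiable on $[0,\infty)$ and that
\begin{equation}\label{ass}
\int_0^\infty\big(a+h(a)+|h'(a)|\big)^p\,\bF(a)\,da<\infty
\qquad\text{for all }p\ge1.
\end{equation}
This holds for phase-type and lognormal laws, and for gamma and Weibull
laws with shape parameter at least two.

The $n$th system has $n$ servers and starts empty. Each server has its own
infinite buffer and works through it in order of arrival, without idling.
Jobs arrive as a Poisson process of rate $\la$, where
\begin{equation}\label{ht}
\la=n-b,\qquad b=\beta n^{1-\alpha},\qquad L=n/b=n^\alpha/\beta .
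\end{equation}
Here $\beta>0$ and $\alpha\in(\frac12,1]$ are fixed, $n$ is large enough
that $\la>0$, and dependence on $n$ is mostly left out of the notation.
The load is $1-1/L$. The $i$th service to begin lasts $S_i$, where the
$S_i$ are i.i.d.\ copies of $S$, independent of the arrivals.

Let $X_k(t)$ be the number of jobs at server $k$, including the one in
service, and let $B_k=\Ind{X_k\ge1}$. The {\em age} $a_k(t)$ is the
elapsed time of the current service, and is zero if the server is idle.
The numbers of jobs, of idle servers and of waiting jobs are
\[
X=\sum_kX_k,\qquad I=n-\sum_kB_k,\qquad Q=X-n+I .
\]

A {\em policy} assigns each job to a server at its arrival time. The
choice may depend on all past arrival times, assignments and departure
times, on independent randomization, and on $F,n,\alpha,\beta$. In
particular it may use all queue lengths and ages. For a function $u$
write
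\[
J^n_T(u)=\frac1T\int_0^TEu\big(Q(t)/L\big)\,dt,\qquad
\mathcal W^n=\frac1\la\limsup_{T\to\infty}\frac1T\int_0^TEQ(t)\,dt .
\]
In view of Little's law we call $\mathcal W^n$ the mean wait. A policy is
{\em stable} if $\mathcal W^n<\infty$.

To construct the proposed policy, note that $G$ decreases strictly from
$1$ to $0$. Define a continuous nondecreasing function $c_0$ on $[0,1]$ by
\[
c_0(G(a))=\bF(a),\qquad c_0(0)=0 .
\]
Let $c$ be its least concave majorant, extended by $c(q)=1$ for $q\ge1$.
The set $\{c>c_0\}$ is a union of disjoint open intervals $(q_-,q_+)$,
which we call {\em gaps}. On each gap $c$ is affine, and $c=c_0$ at its
endpoints. Since $c_0(G(a))/G(a)=1/m(a)$,
\begin{equation}\label{slope}
c(q)/q\uparrow1/m_*\in[1,\infty]\qquad\text{as }q\downarrow0 .
\end{equation}

Ages will be read only at servers $1,\ldots,\ell$, where $\ell=\ell_n\le n$
satisfies
\begin{equation}\label{ell}
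\ell=n\ \text{ if }\alpha=1,\qquad \ell/n^\alpha\to\infty\ \text{ if }\alpha<1 .
\end{equation}
Set
\begin{equation}\label{rank}
\rank_k=\begin{cases}
\ell q_-+k(q_+-q_-) & \text{if $k\le\ell$ and $G(a_k)\in(q_-,q_+]$ for a gap $(q_-,q_+)$},\\
\ell\, G(a_k) & \text{for all other $k\le\ell$},\\
k & \text{if $k>\ell$}.
\end{cases}
\end{equation}
{\em Policy $\Pi^n_0$} sends each job to the server of smallest rank among
those with the fewest jobs. Any remaining tie is broken by the index.
With $\ell=n$ it does not depend on the load. The treatment of gaps is
analogous to ironing in auction theory \cite{mye}. We also consider
{\em policy $\Pi^n_1$}, defined in the same way but with
$\rank_k=\ell G(a_k)$ for all $k\le\ell$. It prefers the largest observed
age, and can be run without knowing $F$.

\begin{example}
We have $c_0'(G(a))=h(a)$. If $h$ is nondecreasing then $c_0$ is concave,
there are no gaps, and $\Pi^n_0=\Pi^n_1$.
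\end{example}

\begin{example}
If $m(a)>1$ for all $a>0$, as for a nontrivial mixture of exponentials,
then $(0,1)$ is a gap and $\rank_k=k$. Ties are broken in a fixed order,
and ages are not used at all.
\end{example}

\begin{example}
For a lognormal law, $m$ initially decreases and then tends to infinity.
If $a_*$ is its largest minimizer, then $(0,G(a_*))$ is a gap. First
preference goes to the observed servers that have reached age $a_*$, in
order of their index.
\end{example}

To describe the limit, let $b_\infty=\lim_nb\in\{\beta,\infty\}$ and, for
$x>0$,
\begin{equation}\label{g}
\gamma(x)=\begin{cases}\beta\,c(x/\beta),&\alpha=1,\\ x/m_*,&\alpha<1,\end{cases}
\qquad\qquad g(x)=\frac1{\gamma(x)}-\frac1{b_\infty},
\end{equation}
with $1/0=\infty$ and $1/\infty=0$. The function $g$ is continuous and
nonincreasing, and tends to zero at infinity. Let $\xi$ be a random
variable with density
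\begin{equation}\label{pstar}
p_*(x)=\text{const}\cdot\exp\Big(\frac1\theta\int_1^x(g(y)-1)\,dy\Big),\qquad x>0 .
\end{equation}

The following picture motivates these definitions. If a job is placed
behind every service that reaches age $a$, then a fraction $G(a)$ of the
servers hold a waiting job, and a fraction $\bF(a)$ of the completions are
followed at once by another service. Mixing two thresholds improves the
curve $c_0$ to $c$. With $nq$ jobs waiting, $I$ then resembles an $M/M/1$
queue of load $1-c(q)$, whose mean is $1/c(q)-1$.

\begin{theorem}\label{th1}
Policy $\Pi^n_0$ is stable, and for every continuous $u:\R_+\to\R$ of at
most linear growth,
\[
\lim_{n\to\infty}\limsup_{T\to\infty}|J^n_T(u)-Eu(\xi)|=0 .
\]
If $\alpha<1$ and $m(a)\to m_*$ as $a\to\infty$, the same is true of
$\Pi^n_1$.
\end{theorem}

For exponential service $c(q)=q\wedge1$ and $\theta=m_*=1$. Up to a change
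of variable, \eqref{pstar} is then the law found in \cite{gw,you} for
$\alpha=1$ and in \cite{zbm} for $\alpha<1$. The next result shows that,
for every $F$ in our class, the law of $\xi$ cannot be improved.

\begin{theorem}\label{th2}
For every sequence of stable policies and every continuous nondecreasing
$u:\R_+\to\R_+$,
\[
\liminf_{n\to\infty}\liminf_{T\to\infty}J^n_T(u)\ge Eu(\xi).
\]
\end{theorem}

For $\alpha<1$, $\xi$ has the gamma law with shape $1+m_*/\theta$ and scale
$\theta$. Taking $u(x)=x$ in both theorems gives the following.

\begin{corollary}\label{cor}
With the infimum taken over all policies, $b\inf\mathcal W^n\to E\xi$, and
$\Pi^n_0$ attains this limit. If $\alpha<1$ then $E\xi=\theta+m_*$.
\end{corollary}

For a single server of speed $n$, the Pollaczek--Khinchine formula gives
$b\,\mathcal W^n\to\theta$. For $\alpha<1$, separate queues therefore
multiply the mean wait by $1+m_*/\theta$. Since $\theta=\int m\bF\ge m_*$,
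this factor is at most two, with equality only for the exponential law.
If $h(a)\to\infty$ then $m(a)\to0$, the factor is one, and it is attained
by $\Pi^n_1$.

\section{Proofs}\label{sec3}

For a horizon $T$ let $\av Y=T^{-1}\int_0^TEY(t)\,dt$. This is the
expectation under the probability measure $\bar P$ that picks $t$
uniformly from $[0,T]$. Write $\|Y\|_p=\av{|Y|^p}^{1/p}$. Constants $C$ do
not depend on $n$, $T$ or the policy.

The expected number of services begun by time $T$ is at most $nT$. Hence
$\av{\sum_k\phi(a_k)B_k}\le n\int\phi\bF$ for all $\phi\ge0$. By Jensen's
inequality $\int m^p\bF\le ES^{p+1}$. It follows from \eqref{ass} that
\begin{equation}\label{Lam}
\La:=\max_k\big(1+a_k+h(a_k)+|h'(a_k)|+m(a_k)\big)
\quad\text{satisfies}\quad\av{\La^p}\le C_pn,\quad p\ge1 .
\end{equation}
Define
\[
H=\sum_kh(a_k)B_k,\qquad r=\sum_kh(a_k)\Ind{X_k\ge2},\qquad
R=\sum_km(a_k)B_k,\qquad V=Q+R .
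\]

With respect to the observed history, a busy server $k$ completes its
service with intensity $h(a_k)$. For a function $Y$ of the queue lengths
and ages, locally Lipschitz in the ages, let $\cL Y$ denote its drift. This
is its rate of change between events plus the sum, over the possible
arrivals and completions, of intensity times jump. Every $Y$ used below is
bounded, together with its jumps and its rate of change, by a polynomial
in $X$ and $\La$, so Dynkin's formula applies:
\begin{equation}\label{dyn}
\av{\cL Y}=T^{-1}\big(EY(T)-Y(0)\big).
\end{equation}
Also $\cL(YZ)=Y\cL Z+Z\cL Y+\Gamma(Y,Z)$, where $\Gamma$ is the sum of
intensities times products of jumps. The total intensity is at most
$2n\La$. Let $\iota(t)$ be the conditional probability that a job arriving
at $t$ is sent to an idle server. Then
\begin{equation}\label{drifts}
\cL X=\la-H,\qquad \cL I=H-r-\la\iota,\qquad
\cL Q=\la(1-\iota)-r,\qquad \cL V=I-b .
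\end{equation}
For the last identity, note that $m(0)=1$ and $m'=hm-1$, and that $V$ jumps
by $1$ at an arrival and by $-m(a_k)$ at a completion at server $k$.

\begin{lemma}\label{lstab}
If every job joins a shortest queue, then $\|V\|_3\le Cn^3$ for all $T$.
In particular, $\Pi^n_0$ and $\Pi^n_1$ are stable.
\end{lemma}

\begin{proof}
Let $V_k=(X_k-1)^++m(a_k)B_k$ and $Y=\sum_kV_k^2$, so that
$Y\le V^2\le nY$. Aging and completions at a busy server $k$ contribute
$-2V_k+(hm^2)(a_k)$ to $\cL Y$. A server that receives a job has
$V_k\le V/n+\La$. Thus $\cL Y\le-2V/L+Cn\La^3$. The jumps of $Y$ are at
most $2\La Y^{1/2}+1$ in size, and so
\[
\cL Y^2\le-4Y^{3/2}/L+Cn\La^3(1+Y)\le-3Y^{3/2}/L+Cn^3L^2\La^9 .
\]
By \eqref{dyn}, $\av{\cL Y^2}\ge0$. With \eqref{Lam} this gives
$\av{Y^{3/2}}\le Cn^7$, which implies the claim.
\end{proof}

Under any policy $\cL V\le n$, so $EV(t)\ge EV(T)-n(T-t)$ for $t\le T$.
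Integrating gives $(EV(T))^2\le2nT\av V\le2nT(\av Q+n\theta)$. For a stable
policy, all sufficiently large $T$ therefore satisfy
\begin{equation}\label{hor}
T\ge e^n,\qquad EV(T)\le bT,\qquad \av I\le2b,
\end{equation}
where the last bound follows from the second by \eqref{dyn} and
\eqref{drifts}. From now on the policies are stable and $T=T_n$ is an
arbitrary sequence satisfying \eqref{hor}. It suffices to prove the two
theorems with $J^n_{T_n}$ in place of the limits in $T$.

We use a version of the notation of \cite{eky}. Write $Y\prec y_n$, or
$Y=O_\prec(y_n)$, if $\|Y\|_p\le C_{p,\eps}n^\eps y_n$ for all $p\ge1$ and
$\eps>0$. Here $y_n$ will always be of the order of a power of $n$, and $Y$
may be a number. Such bounds can be multiplied, by H\"older's inequality,
and \eqref{Lam} gives $\La\prec1$. Call an event {\em negligible} if its
$\bar P$-probability decays faster than every power of $n$. If
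$Y\prec y_n$ then $\{|Y|>n^\eps y_n\}$ is negligible for each $\eps>0$. The
converse holds if $|Y|$ is bounded by a power of $n$. If $Y\prec y_n$ and
$\|Z\|_2$ is bounded by a power of $n$, then for all $\eps,D>0$,
\begin{equation}\label{rule}
\av{|YZ|}\le n^\eps y_n\av{|Z|}+O(n^{-D}).
\end{equation}
By \eqref{ht}, $b/\sqrt n=\sqrt n/L$ tends to zero as a power of $n$. All
processes and functions are taken to vanish at negative times. Convolution
with a finite measure on $\R_+$ then increases $\|\cdot\|_p$ by at most a
factor equal to its total variation.

\begin{lemma}\label{lemp}
Let $\cK\subset\{1,\ldots,n\}$, $A\in[0,\infty]$, and
$\phi=\phi_0\mathbf 1_{[A,\infty)}$, where $\phi_0$ is one of
$1,h,m,hm^2$. Under any policy, uniformly in $\cK$ and $A$,
\[
\Big\|\sum_{k\in\cK}\phi(a_k)B_k-|\cK|\int\phi\bF\Big\|_p
\le C\|I\|_p+C_{p,\eps}n^{\frac12+\eps},\qquad p\ge1,\ \eps>0 .
\]
\end{lemma}

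\begin{proof}
Step 1: Let $z=\phi\bF$. By \eqref{ass}, the total variation of $z$ and
$\int(1+a)z(a)\,da$ are bounded uniformly in $A$. Let $\cN(t)$ count the
arrivals and completions up to time $t$. The number of completions at one
server in $(t-1,t]$ is stochastically at most one plus the number of
$F$-renewals in a unit of time. Hence $\cN(t)-\cN(t-1)\prec n$. Since
$\sum_i\sup_{[i,i+1]}z^2\le C$, we get
\begin{equation}\label{events}
z^2*d\cN\prec n .
\end{equation}
Let $\tau_i$ be the time at which the $i$th service begins, $k_i$ its
server, and $K(t)$ the number of services begun in $\cK$ by time $t$. Then
\[
\sum_{k\in\cK}\phi(a_k(t))B_k(t)-z*dK(t)
=\sum_{i:\,\tau_i\le t,\ k_i\in\cK}\phi(t-\tau_i)
\big(\Ind{S_i>t-\tau_i}-\bF(t-\tau_i)\big).
\]
The pair $(\tau_i,k_i)$ is determined by the arrivals, the randomization
and $S_1,\ldots,S_{i-1}$. For fixed $t$ the terms are thus martingale
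differences in $i$. The sum of their squares is at most
$2n\La^6+2z^2*d\cN$. By the Burkholder--Davis--Gundy (BDG) inequality,
\begin{equation}\label{conv}
\sum_{k\in\cK}\phi(a_k)B_k=z*dK+O_\prec(\sqrt n).
\end{equation}

Step 2: We eliminate $K$. The Paley--Wiener theorem
\cite[Chapter 2, Theorem 4.1]{gls} states that if $y\in L^1(\R_+)$ and the
Laplace transform of $\delta_0+y$ has no zero in $\{\mathrm{Re}\,s\ge0\}$,
then $\delta_0+y$ has a convolution inverse in $\delta_0+L^1(\R_+)$. It
applies to $\mu=\delta_0-f+\bF$, whose transform is
$(1+s)(1-Ee^{-sS})/s$ for $s\ne0$ and $1$ for $s=0$. Let $dz$ be the
distributional derivative of $z$ on $\R$, and put
$\varrho=(z+dz)*\mu^{-1}$. This measure has total variation at most $C$.
Comparing transforms shows that $\varrho*\bF=z$ a.e. Applying \eqref{conv}
to $\phi$ and to the constant function $1$, we obtain
\[
\sum_{k\in\cK}\phi(a_k)B_k
=|\cK|\,\varrho([0,t])-\varrho*\sum_{k\in\cK}(1-B_k)+O_\prec(\sqrt n).
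\]
The middle term has norm at most $C\|I\|_p$. Integrating $\varrho*\bF=z$
gives $\varrho([0,t])-\int z=\varrho*G(t)-\int_t^\infty z$. This function
is bounded and integrable, uniformly in $A$, so its norm is at most
$CT^{-1/p}$. Since $T\ge e^n$, the lemma follows.
\end{proof}

Let $H_2=\sum_k(hm^2)(a_k)B_k$ and $v=(V-n\theta)/L$. Integrating
$(G^2/\bF)'=fm^2-2G$ gives $\int fm^2=2\theta-1$. By \eqref{hor} and Lemma
\ref{lemp} with $p=1$, every sequence of stable policies satisfies
\begin{equation}\label{l1}
\av{|H-n|}+\av{|R-n\theta|}+\av{|H_2-n(2\theta-1)|}\prec\sqrt n,
\qquad \av{|v-Q/L|}\to0 .
\end{equation}

\begin{lemma}\label{lidle}
If every job is sent to an idle server whenever there is one, then
$I\prec\sqrt n$. Consequently the difference in Lemma \ref{lemp} is
$O_\prec(\sqrt n)$, uniformly in $\cK$ and $A$.
\end{lemma}

\begin{proof}
Let $N=\lceil\sqrt n\rceil$, $d_i=(1-i/N)^+$ and
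$\vartheta(i)=\sum_{0\le j<i}d_j\in[0,N]$. Set $e=\cL(Q-\vartheta(I))$. If
$I=0$ then $e=\la-H$. If $I>0$ then $e=-r-(H-r)d_I+\la d_{I-1}$. In both
cases
\begin{equation}\label{e}
e\le(\la-H)d_I+\sqrt n .
\end{equation}
The total number of services begun equals the number of arrivals minus $Q$.
It can thus be written as
\[
K(t)=\int_0^t(\la-e(s))\,ds+M(t)+\vartheta(n)-\vartheta(I(t)),
\]
where $M$ is a martingale with $d[M]\le4\,d\cN$. Substitute this in
\eqref{conv} with $z=\bF$ and with $z=f$. The term $z*dM$ is
$O_\prec(\sqrt n)$ by BDG and \eqref{events}. The terms with $\vartheta$
contribute $O(N)$, by integration by parts. Also $\la\int_t^\infty z\prec1$,
and $b\le C\sqrt n$. Therefore
\begin{equation}\label{two}
I=\bF*e+O_\prec(\sqrt n),\qquad \la-H=f*e+O_\prec(\sqrt n).
\end{equation}

Fix $p\ge2$ and $\eps>0$. Let $w=e^+\mathbf 1_{[0,T]}$, which is bounded by
\eqref{e}. Write $\|\cdot\|$ for the $L^p$ norm of $T^{-1}dt\times P$ on all
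of $\R\times\Omega$. With $\Delta=C_{p,\eps}n^{\frac12+\eps}$ we have
\begin{equation}\label{three}
\|w\|\le\|f*w\|+\Delta,\qquad \|w\|\le C\|I\|_p+\Delta,\qquad
\|I\|_p\le\|\bF*w-w\|+\Delta .
\end{equation}
The first bound follows from \eqref{e} and \eqref{two}, and the second from
\eqref{e} and Lemma \ref{lemp} applied to $H$. For the third, note that on
$\{I\ge N\}$ we have $w\le\sqrt n$ by \eqref{e}, and hence
$I\le|\bF*w-w|+O_\prec(\sqrt n)$ by \eqref{two}.

A function whose norm is almost preserved by averaging must be almost
invariant under shifts. The precise statement, derived at the end of this
section, is
\begin{equation}\label{gap}
\|\bF*w-w\|^p\le C_p\big(\|w\|^p-\|f*w\|^p\big).
\end{equation}
By the first bound in \eqref{three}, the right side is at most
$pC_p\Delta\|w\|^{p-1}$. The other two bounds now give
$\|w\|\le C\Delta^{1/p}\|w\|^{1-1/p}+C\Delta$. Thus $\|w\|\le C\Delta$, and
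$\|I\|_p\le2\|w\|+\Delta\le C\Delta$.
\end{proof}

Under $\Pi^n_0$ define $c^n(x)=\ell c(x/\ell)$ for $0\le x\le\ell$, and
$c^n(x)=x\wedge n$ for $x\ge\ell$. Under $\Pi^n_1$ use $c_0$ in place of
$c$. The function $c^n$ is nondecreasing. By \eqref{slope}, \eqref{ell} and,
in the case of $\Pi^n_1$, the additional hypotheses of Theorem \ref{th1},
\begin{equation}\label{cn}
c^n(Lx)/L\to\gamma(x),\qquad x>0 .
\end{equation}

\begin{lemma}\label{lrank}
Under $\Pi^n_0$ and under $\Pi^n_1$, $(c^n(Q)-r)^+\prec\sqrt n$.
\end{lemma}

\begin{proof}
Step 1: For $j\in\{0,\ldots,n\}$, call a server {\em $j$-eligible} if it is
busy and has rank at most $j$. We claim that for a busy server $k$ this is
equivalent to $a_k\ge A_k$, for deterministic thresholds
$A_k=A_k(j)\in[0,\infty]$ that take at most three values and satisfy
\begin{equation}\label{thr}
\sum_kG(A_k)=j+O(1),\qquad \sum_k\bF(A_k)=c^n(j)+O(1).
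\end{equation}
If $j\ge\ell$, take $A_k=0$ for $k\le j$ and $A_k=\infty$ otherwise. If
$j<\ell$, let $q=j/\ell$ and take $A_k=\infty$ for $k>\ell$. If $q$ is in no
gap, or the policy is $\Pi^n_1$, then $G(A_k)=q$ for all $k\le\ell$.
Otherwise $q$ is in a gap $(q_-,q_+)$. By \eqref{rank}, $G(A_k)=q_+$ for
$k/\ell\le(q-q_-)/(q_+-q_-)$, and $G(A_k)=q_-$ for the other $k\le\ell$.
Since $c$ is affine on the gap and equals $c_0$ at its ends, \eqref{thr}
holds in every case.

Define
\[
E_j=\sum_kB_k\Ind{a_k\ge A_k},\quad
E'_j=\sum_kB_k\Ind{a_k\ge A_k+1/n},\quad
H^{(j)}=\sum_kh(a_k)B_k\Ind{a_k\ge A_k}.
\]
By \eqref{thr} and Lemma \ref{lidle}, uniformly in $j$,
\begin{equation}\label{dev}
|E_j-j|+|E'_j-j|+|H^{(j)}-c^n(j)|\prec\sqrt n .
\end{equation}

Step 2: Let $\omega(t)$ be the oscillation of $X$ over $[t-2,t]$. Since
$\cL X=\la-H\prec\sqrt n$, BDG gives $\omega\prec\sqrt n$. For $Y\ge0$ let
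$Y^*(t)=\sup_{\tau>0}\tau^{-1}\int_{t-\tau}^tY$. The Hardy--Littlewood
maximal inequality gives $\omega^*\prec\sqrt n$ and $\La^*\prec1$. Covering
$[t-\tau,t]$ by unit intervals shows that
$|X(t-\tau)-X(t)|\le\omega(t)+\tau\omega^*(t)$.

Fix $\eps\in(0,\frac14)$ and let $\Delta=n^{\frac12+\eps}$. By a union
bound, outside a negligible event all of the following hold:
\begin{itemize}
\item[(i)] $t\ge n$, $\La(t)\le n^\eps$ and $\La^*(t)\le n^\eps$;
\item[(ii)] $|X(t-\tau)-X(t)|\le(1+\tau)\Delta$ for all $\tau\in[0,t]$;
\item[(iii)] the left side of \eqref{dev} is at most $\Delta$ for every $j$,
at each of the times $t-i/n$, $i=0,\ldots,n^2$.
\end{itemize}
If $s\le s'\le s+1/n$ then $E_j(s)\ge E'_j(s')$. So (iii) implies that
$E_j(s)\ge j-\Delta$ for all $s\in[t-n,t]$.

Step 3: Fix a time $t$ and a sample path satisfying (i)--(iii), and fix the
level $j=Q(t)\wedge n$. Call a waiting job {\em misplaced} unless it is next
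in line at a $j$-eligible server. Let $Z$ be the number of misplaced jobs,
and $U$ the number of $j$-eligible servers with no waiting job. At all times
\begin{equation}\label{Z}
Z=Q-E_j+U .
\end{equation}
An eligible server stays eligible until its current service ends. A job can
therefore become misplaced only on arrival.

We show that $U(t)\le Cn^\eps\Delta$. If $Z(t)=0$ this follows from
\eqref{Z} and (iii). Suppose $Z(t)>0$. Then the last job in some longest
queue is misplaced: any longest queue will do if it has at least three jobs,
and otherwise any queue containing a misplaced job will do. Let $k$ be this
server, $t-\tau$ the arrival time of this job, and $d$ the number of
completions at $k$ during $(t-\tau,t]$. The job joined a shortest queue, and
no job has been sent to $k$ since. By (ii),
\[
d=X_k(t-\tau)-X_k(t)\le\frac{X(t-\tau)}n+1-\frac{X(t)}n
\le1+\frac{(1+\tau)\Delta}n .
\]
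Server $k$ is busy throughout $[t-\tau,t]$, and its completions cut this
interval into $d+1$ pieces. Hence
$\tau^2/(2d+2)\le\int_{t-\tau}^ta_k(s)\,ds\le\tau n^\eps$, by (i). Together
these bounds give $\tau\le5n^\eps$ for large $n$.

Let $\sigma\in[t-\tau,t]$ be the last arrival time, up to $t$, of a job that
was misplaced on arrival. By the definition of the policy,
$I(\sigma)=U(\sigma)=0$. Thus $Z(t)\le Z(\sigma)=X(\sigma)-n-E_j(\sigma)$.
Using \eqref{Z} and $Q\ge X-n$,
\[
U(t)\le X(\sigma)-X(t)+E_j(t)-E_j(\sigma)\le(3+5n^\eps)\Delta .
\]
Finally, $r\ge H^{(j)}-\La U\ge c^n(Q)-Cn^{\frac12+3\eps}$ at time $t$. Since
$c^n\le n$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

We return to an arbitrary sequence of stable policies. Define measures on
$\R$ by
\[
\pi^n(\cdot)=\bar P(v\in\cdot\,),\qquad \nu^n(\cdot)=\av{\Ind{v\in\,\cdot\,}I}/b .
\]
Their masses are at most $2$. Every subsequence has a further subsequence
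along which they converge vaguely, say to $\pi$ and $\nu$, and we work along
such a subsequence. By \eqref{l1}, $\pi$ is carried by $[0,\infty)$.

\begin{lemma}\label{lbar}
The measure $\pi$ has a density $p$ and, in the sense of distributions on
$(0,\infty)$,
\begin{equation}\label{ratio}
\theta\,(p/p_*)'=(\nu-g\pi)/p_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with $\varphi'$ and $\varphi''$ bounded, and let
$\Phi'=\varphi$. By Taylor's formula and \eqref{drifts},
\[
\cL\Phi(v)=\varphi(v)\frac{I-b}L+\varphi'(v)\frac{\la+H_2}{2L^2}
+O\Big(\frac{n\La^4}{L^3}\Big).
\]
Multiplying by $L/b=L^2/n$ and using \eqref{l1},
\begin{equation}\label{bar}
(L/b)\av{\cL\Phi(v)}=\av{\varphi(v)(I/b-1)}+\theta\av{\varphi'(v)}+o(1).
\end{equation}
If $\varphi$ has compact support, then $\Phi$ is bounded and the left side
tends to zero by \eqref{dyn}. Hence $\theta\pi'=\nu-\pi$ as distributions on
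$\R$. In particular $\pi$ has a density of bounded variation. Since
$\theta p_*'=(g-1)p_*$, we obtain \eqref{ratio}.
\end{proof}

\begin{lemma}\label{llow}
For every sequence of stable policies, $\nu\ge g\pi$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
If $\alpha<1$ and $m_*=0$ then $g=0$, so we exclude this case.

Step 1: We construct a weight that localizes $v$ and varies slowly. Let
$\psi\ge0$ be smooth with compact support in $(0,\infty)$. Let $\chi$ be
smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Set
\[
\Psi=\psi\big((X-n)/L\big)\,\chi(I/L).
\]
By \eqref{hor} and \eqref{l1}, $\av{|\Psi-\psi(v)|}\to0$. The jumps of
$\Psi$ are $O(1/L)$. There is a constant $C_1$ such that $\Psi$, its jumps
and $\cL\Psi$ all vanish outside $\{Q\le C_1L\}$. Since $\chi'\le0$,
$\cL I\ge-|H-\la|-r$ and $r\le\La Q$, Taylor's formula gives
\[
\cL\Psi\le C\big(|H-\la|/L+\La\Ind{I\ge L}+n\La/L^2\big).
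\]
By \eqref{hor} and \eqref{l1}, $\av{(\cL\Psi)^+}\prec\sqrt n/L$. Since
$\av{\cL\Psi}=O(1/T)$, also $\av{|\cL\Psi|}\prec\sqrt n/L$.

Suppose that on $\{Q\le C_1L\}$ a function $Y$ is bounded by $C\La y_n$ and
its jumps by $C\La y'_n$. The product formula and \eqref{rule} yield
\begin{equation}\label{prod}
\av{\Psi\cL Y}=\av{\cL(\Psi Y)}+O_\prec\big(y_n\sqrt n/L+y'_nb\big).
\end{equation}
Take $Y=Q$, $y_n=L$ and $y'_n=1$. By \eqref{drifts} and $\Psi r\le C\La L$,
\begin{equation}\label{busy}
\av{\Psi\la(1-\iota)}\prec L .
\end{equation}

Step 2: We bound the rate $r$ that a given number of waiting jobs can
sustain. Call $\kappa$ admissible if $\alpha=1$ and $\kappa\ge0$, or if
$\alpha<1$ and $\kappa=1/m_*$. For admissible $\kappa$ let
\[
M(a)=\sup_{a'\ge a}\big(\bF(a')-\kappa G(a')\big),\qquad \eta=\eta(\kappa)=M(0).
\]
The function $M$ is Lipschitz and nonincreasing, and $0\le M\le\bF$. If
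$\alpha<1$ then $M=0$. If $\alpha=1$, the lines $\kappa q+\eta$ are the
supporting lines of $c$. In both cases
\begin{equation}\label{dual}
\gamma(x)=\inf\{\kappa x+\beta\eta(\kappa):\kappa\text{ admissible}\}.
\end{equation}
Define $w_1=M/\bF-\eta m$ and $w_2=1-(\kappa+\eta)m$, and let
\[
W=\sum_k\big(w_1(a_k)\Ind{X_k=1}+w_2(a_k)\Ind{X_k\ge2}\big).
\]
We have $w_2\le w_1$ and $w_1(0)=0$. Hence no assignment increases $W$, and
the term of a server is nonpositive just after a completion there. Aging and
completions at a server with one job contribute
$w_1'-hw_1=(w_1\bF)'/\bF\le\eta$ to $\cL W$. At a server with more jobs they
contribute at most $(w_2\bF)'/\bF=-h+\kappa+\eta$. Therefore
\[
\cL W\le-r+\kappa Q+\eta n .
\]
On $\{Q\le C_1L\}$ we have $|W|\le C\La L$, because $n=\beta L$ if
$\alpha=1$, while $w_1=0$ if $\alpha<1$. The jumps of $W$ are at most
$C\La$. Also $|W|\le C(n+V)$, so $\av{\cL(\Psi W)}=O(b)$ by \eqref{dyn} and
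\eqref{hor}. Thus \eqref{prod} gives $\av{\Psi\cL W}\prec\sqrt n$, and
\begin{equation}\label{budget}
\limsup_n\av{\Psi r}/L\le\int\psi(x)(\kappa x+\beta\eta)\,\pi(dx).
\end{equation}

Step 3: We show that a small value of $r$ forces idleness. Fix $\delta>0$
and $D\ge1$. Let $N=\lceil Db\rceil$ and
\[
\tau(i)=i\wedge(2N-i)^+,\qquad \Theta(i)=\sum_{j=1}^i\tau(j)\le N^2,\qquad
\zeta=\frac rL+\delta,\qquad Y=\frac{\Theta(I)}\zeta .
\]
Constants implicit in $\prec$ may now depend on $\delta$ and $D$. The jumps
of $r$ are at most $C\La$, and $b\le CL$. So \eqref{prod} applies with
$y_n=b^2$ and $y'_n=b$, and gives $\av{\Psi\cL Y}\prec b^2$.

The process $r$ changes only through aging and completions at servers that
hold a waiting job, and through assignments to busy servers. Consequently
\[
\big|\cL Y-\zeta^{-1}\cL\Theta(I)\big|
\le\frac{CN^2}{\delta^2L}\,\La^2\big(Q+\la(1-\iota)\big).
\]
By \eqref{busy} and \eqref{rule}, it follows that
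$\av{\Psi\zeta^{-1}\cL\Theta(I)}\prec b^2$. On the other hand, since
$\la\iota\le n$,
\begin{align*}
\cL\Theta(I)&=(H-r)\tau(I+1)-\la\iota\,\tau(I)\\
&\ge n\big(1-2\cdot\Ind{I\ge N}\big)-r\,\tau(I+1)-N|H-n| .
\end{align*}
Multiply by $\Psi/(n\zeta)$ and average. Using $r/(n\zeta)\le1/b$,
$\bar P(I\ge N)\le2/D$ and \eqref{l1}, we get
\begin{equation}\label{idlelow}
\av{\Psi\,\tau(I+1)}/b\ge\av{\Psi/\zeta}-\frac{4\sup\psi}{\delta D}-o(1).
\end{equation}

The ratio $\tau(I+1)/b$ is bounded, so on the left $\Psi$ can be replaced by
$\psi(v)$ with an error $o(1)$. As $\tau(I+1)\le I+1$, the upper limit of
the left side is at most $\int\psi\,d(\nu+\pi/b_\infty)$. On the right, use
$1/\zeta\ge2y-y^2\zeta$, valid for all $y>0$, and then \eqref{budget}.
Letting $D\to\infty$ and then $\delta\to0$,
\[
\int\psi\,d(\nu+\pi/b_\infty)
\ge\int\psi(x)\big(2y-y^2(\kappa x+\beta\eta)\big)\,\pi(dx).
\]
Since $\psi$ is arbitrary, the part of $\nu+\pi/b_\infty$ that is absolutely
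continuous with respect to $\pi$ has density at least
$2y-y^2(\kappa x+\beta\eta)$, for $\pi$-a.e.\ $x>0$. Take the supremum over
a countable dense set of pairs $(y,\kappa)$ with $\kappa$ admissible. By
\eqref{dual} this supremum is $1/\gamma(x)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Stability was shown in Lemma \ref{lstab}. We first establish the reverse of
the inequality in Lemma \ref{llow}. Let $x_0>0$. Let $\varphi\ge0$ be smooth,
with bounded first and second derivatives and with closed support contained
in $(x_0,\infty)$. Put $Y=\varphi(v)I(I+1)/2$. Since idle servers have
priority,
\[
\cL\big(I(I+1)/2\big)=(H-r)(I+1)-\la I=\la+(H-\la-r)(I+1).
\]
By Lemma \ref{lidle}, $I\prec\sqrt n$, $H-\la\prec\sqrt n$ and
$\cL\varphi(v)\prec\sqrt n/L$. The term $\Gamma$ in the product formula is at
most $Cb\La^2(I+1)$ in absolute value. With Lemma \ref{lrank} we obtain
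\[
\cL Y\le\varphi(v)\big(n-c^n(Q)(I+1)\big)
+O_\prec(\sqrt n)\,(1+\varphi(v))(I+1).
\]
We have $\av{\cL Y}\ge0$, because $Y\ge0=Y(0)$. By Lemma \ref{lidle},
$v-Q/L\prec\sqrt n/L$. Hence, outside a negligible event, $\varphi(v)>0$
implies $Q\ge Lx_0$. By Lemma \ref{lstab}, $\|\varphi(v)\|_2$ is bounded by
a power of $n$, so we may discard that event and apply \eqref{rule}.
Dividing by $n=Lb$ and using \eqref{hor},
\[
\big(c^n(Lx_0)/L-o(1)\big)\,\av{\varphi(v)(I+1)}/b\le\av{\varphi(v)}+o(1).
\]
By \eqref{cn} and \eqref{g}, this gives
\begin{equation}\label{up}
\av{\varphi(v)I}/b\le\big(g(x_0)+o(1)\big)\av{\varphi(v)}+o(1).
\end{equation}
Taking $\varphi$ of compact support shows that $\nu\le g(x_0)\pi$ on
$(x_0,\infty)$ for every $x_0$. Since $g$ is continuous, $\nu\le g\pi$ on
$(0,\infty)$. By Lemmas \ref{llow} and \ref{lbar}, $p$ is a constant multiple
of $p_*$.

It remains to control large values of $v$. Choose $x_0$ with
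$g(x_0)<\frac12$. For $N>x_0$ take $\varphi$ vanishing on $(-\infty,N]$,
with $0\le\varphi'\le1$ and $\varphi'=1$ on $[N+1,\infty)$. With
$\Phi(x)=\int_{-\infty}^x\varphi$, the left side of \eqref{bar} is
nonnegative by \eqref{dyn}. Combining \eqref{bar} and \eqref{up},
\[
\av{(v-N-1)^+}\le\av{\varphi(v)}\le2\theta\,\bar P(v>N)+o(1).
\]
One value of $N$ shows that $\limsup_n\av{v^+}<\infty$. Markov's inequality
then gives $\limsup_n\av{(v-N-1)^+}\le C/N$ for all $N>x_0$. In view of
\eqref{l1}, the variables $Q/L$ are uniformly integrable under $\bar P$.
Hence $\pi$ has mass one, and $p=p_*$. The limit does not depend on the
subsequence, so $Q/L$ converges in law to $\xi$. Uniform integrability gives
$\av{u(Q/L)}\to Eu(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By monotone convergence we may assume that $u$ is bounded. Consider any
subsequential limit $(\pi,\nu)$. By Lemmas \ref{lbar} and \ref{llow}, $p/p_*$
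has a nondecreasing version on $(0,\infty)$. Therefore, for $x>0$,
\[
\frac{\pi([0,x])}{P(\xi\le x)}=E\Big[\frac p{p_*}(\xi)\,\Big|\,\xi\le x\Big]
\le E\Big[\frac p{p_*}(\xi)\Big]=\pi(\R)\le1 .
\]
By vague convergence, \eqref{l1} and $Q\ge0$, we have
$\limsup_n\bar P(Q/L\le x)\le\pi([0,x])$ along the subsequence. Hence
$\liminf_n\bar P(Q/L>x)\ge P(\xi>x)$ along the full sequence. Fatou's lemma,
applied to $\av{u(Q/L)}=u(0)+\int_0^\infty\bar P(Q/L>x)\,du(x)$, completes
the proof.
\end{proof}

\begin{remark}\label{rem1}
The ranking has a first order effect. Let $\alpha<1$, and consider JSQ with
ties broken in a fixed order, that is, $\rank_k=k$ for all $k$. Lemma
\ref{lrank} holds with $c^n(x)=x\wedge n$. In Step 3 of its proof, if
$Q(t)\le n$ then \eqref{Z} also gives $Z(t)\le Cn^\eps\Delta$, so that
$r\le H^{(j)}+\La Z\le Q+Cn^{\frac12+3\eps}$. Thus \eqref{budget} holds with
$\kappa=1$ and $\eta=0$, whatever the value of $m_*$. The remaining arguments
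apply with $\gamma(x)=x$, and show that $b\,\mathcal W^n\to\theta+1$, against
the optimal $\theta+m_*$. For the Weibull law of shape two,
$\theta=2/\pi$ and $m_*=0$, and the fixed order multiplies the optimal mean
wait by $1+\pi/2$.
\end{remark}

\begin{proof}[Derivation of inequality \eqref{gap}]
Put $\delta^p=\|w\|^p-\|f*w\|^p$. For $p\ge2$ there is $k_p>0$ such that
\[
|y|^p\ge|x|^p+p|x|^{p-2}x(y-x)+k_p|y-x|^p,\qquad x,y\in\R .
\]
Take $y=w(t-a)$ and $x=f*w(t)$, and integrate against
$f(a)\,da\times T^{-1}dt\times P$. The linear term vanishes, leaving
$\int\|w(\cdot-a)-f*w\|^pf(a)\,da\le\delta^p/k_p$. Let
$D(a)=\|w(\cdot-a)-w\|$, an even and subadditive function. By the triangle
and Jensen inequalities,
\[
\iint D(a-a')f(a)f(a')\,da\,da'\le C\delta .
\]
Since $f\in L^2$, the difference of two independent copies of $S$ has a
continuous density that is positive at zero. Hence
$\int_{-a_0}^{a_0}D\le C\delta$ for some $a_0>0$ depending only on $F$. For
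$a\in[0,a_0]$, averaging $D(a)\le D(a')+D(a-a')$ over $a'\in[0,a_0]$ gives
$D(a)\le C\delta$. By subadditivity, $D(a)\le C(1+a)\delta$ for all $a\ge0$.
Finally $\int\bF=1$, so $\|\bF*w-w\|\le\int\bF(a)D(a)\,da\le C\delta$.
\end{proof}

\end{document}
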